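\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\1{{\mathbbm 1}}
\def\F{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\sN{{\mathsf N}}
\def\sJ{{\mathsf J}}
\def\hl{\widehat\lambda}
\newcommand{\var}{\mathop{\rm var}\nolimits}

\begin{document}

\begin{center}
{\large\bf Minimax Rates for Isotonic GARCH-Type Models\\ without Contraction or Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
\begin{small}
We study time series whose unobserved conditional mean obeys a recursion $\lambda_{t+1}=f(\lambda_t,I_t)$, as in GARCH and integer-valued GARCH models. The link $f$ is only assumed to be bounded and isotonic. It need not be continuous or contractive, and the process need not be stationary or mixing. If the observed input $I_t$ has $d$ continuous components, a single tuning-free forecaster estimates $\lambda_t$ with mean absolute error $O(n^{-1/(2d+5)})$ and mean squared error $O(n^{-2/(3d+6)})$. For Poisson and Gamma responses and $d\ge1$, both rates are minimax optimal up to constants. In particular, the minimax $L^1$ rate of the isotonic GARCH(1,1) model is $n^{-1/7}$. For the isotonic Poisson INGARCH(1,1) model it is $n^{-1/5}$, up to a logarithmic factor. With three unobserved lags, uniformly consistent estimation is impossible.
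\end{small}

\medskip
\noindent{\bf Keywords:} Count time series, GARCH, isotonic regression, minimax rate, observation-driven models, shape constraints.

\section{Introduction}\label{S1}

Our subject is the regression model with feedback
\begin{equation}\label{model}
Y_t=\lambda_t+\varepsilon_t,\qquad E(\varepsilon_t\mid\F_{t-1})=0,\qquad \lambda_{t+1}=f(\lambda_t,I_t),\qquad t\in\N .
\end{equation}
The response $Y_t$ and the information vector $I_t$, which typically contains $Y_t$, are observed. The conditional mean $\lambda_t$ is not. The link function $f$ is unknown, bounded and isotonic, that is, non-decreasing in every argument. Model \eqref{model} is the shape-constrained counterpart of the GARCH(1,1) model of \citet{Bol86}, the duration model of \citet{ER98} and the integer-valued GARCH (INGARCH) model of \citet{FLO06} and \citet{FRT09}.

Without feedback, \eqref{model} is an isotonic regression on observed variables. For $d$ continuous regressors and strongly mixing data, \citet{FLN17} introduced a tuning-free estimator based on averages over hyperrectangles and obtained the integrated $L^1$ rate $n^{-1/(d+2)}$. Minimax and limit theory for such estimators is due to \citet{DZ20} and \citet{HZ20}. Least squares is analysed by \citet{HWCS19} and, for a univariate Harris recurrent regressor, by \citet{BDF24}. All this work needs the regressors to be observed. It therefore does not reach the GARCH-type models that \citet{FLN17} name as a motivation for isotonicity.

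With feedback, the usual assumption is a contraction condition, which makes the recursion forget errors at a geometric rate; see \citet{Neu11} and \citet{DL16}. Nonparametric estimators of a contractive link were studied by \citet{BM02} and \citet{MK16} for GARCH models and by \citet{WN22} for INGARCH models. Recently, \citet{DSC26} obtained bounds on the time-averaged error in the variance path of a neural network estimator, which are minimax up to logarithmic factors. We know of no risk bound for such models that does without a stability condition on the recursion. Isotonicity is not such a condition. An isotonic link may jump, trap the process in one of many regimes, or magnify an arbitrarily small error in $\lambda_t$ to one of order one. It is thus unclear whether $\lambda_t$ can be estimated at all.

We show that it can, and we find the optimal rates. For estimators $\hl_1,\ldots,\hl_n$ put
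\[
R_{n,p}=\frac1n\sum_{t=1}^nE|\hl_t-\lambda_t|^p,\qquad p=1,2 .
\]
This is the risk of the fitted regression function along the realised design. If $I_t$ has $d$ continuous components, we construct one forecaster with
\begin{equation}\label{rates}
R_{n,1}=O\big(n^{-1/(2d+5)}\big),\qquad R_{n,2}=O\big(n^{-2/(3d+6)}\big),
\end{equation}
uniformly over all isotonic links with a given range (Theorem~\ref{T1}). For Poisson and Gamma responses and $d\geq1$ neither rate can be improved, even by estimators which use the whole sample. For $d=0$ the first rate is optimal up to a logarithmic factor (Theorem~\ref{T3}).

The upper bound rests on the following observation. Round the state up to one of $K$ quantiles of its own occupation measure. A monotone recursion may magnify an individual rounding error without limit, but it does not magnify such errors on average, so the mean error after $s$ steps is $O(s/K)$. Errors from rounding the continuous inputs accumulate only like $\sqrt s$. Hence $\lambda_t$ is tracked by a finite automaton that receives a bounded amount of advice every $s$ steps, and we aggregate all such automata. For the lower bound we build links in which each of these losses really occurs.

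Several ingredients come from earlier work. The comparison of stochastically monotone chains goes back to \citet{Dal68}. Sandwiching by rounding to quantiles was used for monotone branching programs by \citet{MZ13}. Our aggregation rule is a form of defensive forecasting \citep{VTS05}, with a second-order weight in the spirit of \citet{Cat12} and with restarts as in \citet{HW98}. \citet{HJW24} use description lengths to predict finite-state hidden Markov and renewal processes without mixing assumptions. The last step of our lower bound is a variant of the lemma of \citet{Ass83}.

Section~\ref{S2} contains the assumptions, the estimator and the upper bounds. Section~\ref{S3} applies them to Poisson and GARCH models and gives the lower bounds. Proofs and auxiliary lemmas are collected in Section~\ref{S4}.

\section{Isotonic regression with feedback}\label{S2}

In \eqref{model}, let $I_t=(X_t,Z_t)$ with $X_t\in\Z$ and $Z_t\in[0,1]^d$, $d\ge0$. Either component may be absent. The $\sigma$-field $\F_t$ is generated by $\lambda_1$ and the observations up to time $t$. We write $\preceq$ for the coordinatewise order, $\mathbf 1=(1,\ldots,1)$ and $m_j=(1+|j|)^2$. All functions are Borel measurable. We make two assumptions.

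\begin{itemize}
\item[{\bf(A1)}]
\begin{itemize}
\item[(i)] The link $f$ is isotonic with values in $[\lambda_-,\lambda_+]$, and $\lambda_1\in[\lambda_-,\lambda_+]$ is arbitrary.
\item[(ii)] $E(\varepsilon_t\mid\F_{t-1})=0$ and $E(\varepsilon_t^2\mid\F_{t-1})\le\overline\sigma^2$ a.s.
\end{itemize}
\item[{\bf(A2)}] Given $\F_{t-1}$, the vector $I_t$ has law $\mu_{\lambda_t}$. The laws $\mu_x$ have densities $p_x(j,z)$ with respect to counting times Lebesgue measure, and for some $C_0<\infty$:
\begin{itemize}
\item[(i)] $x\mapsto\int G\,d\mu_x$ is non-decreasing for every bounded isotonic $G$.
\item[(ii)] $p_x\le\overline p$ for all $x$, where $\sum_jm_j\int\overline p(j,z)\,dz\le C_0$.
\item[(iii)] There are functions $\varphi_x\geq0$ on $\Z\times\R^d$ with $\varphi_x^2/C_0\le p_x\le C_0\varphi_x^2$ and
\[
\sum_j\int\big(\varphi_x(j,z+\eta\mathbf 1)-\varphi_x(j,z)\big)^2dz\le C_0\eta^2,\qquad 0<\eta\le1 .
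\]
\end{itemize}
\end{itemize}

Assumption (A2) does not involve $f$. Part (i) says that a larger mean makes larger inputs more likely. Parts (ii) and (iii) are tail and regularity conditions. Since isotonicity is preserved by increasing transformations of the coordinates, they only have to hold after such a transformation. Examples are given in Section~\ref{S3}. The estimator uses $n$, $\overline\sigma$ and $\lambda_\pm$, but not the laws $\mu_x$. After an affine change of $Y_t$ we may assume that $[\lambda_-,\lambda_+]=[0,1]$, and we do so in this section and in its proofs.

Let $\mathcal G_M=\{1/M,\ldots,M/M\}^d$, and let $q_M(z)$ be the least point of $\mathcal G_M$ with $q_M(z)\succeq z$. An \emph{upper tracker} is specified by
\begin{itemize}
\item[(a)] integers $K,M,s,o,1/\gamma\in\{1,\ldots,n\}$;
\item[(b)] tables $T_j\colon\{1,\ldots,K\}\times\mathcal G_M\to\{1,\ldots,K\}$, $j\in\Z$. If $m_j\le K$, each $T_j(\cdot,z)$ is non-decreasing and takes at most $\lceil K/m_j\rceil$ values. All $T_j$ with $m_j>K$ are equal to one and the same constant;
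\item[(c)] a non-decreasing map $h\colon\{1,\ldots,K\}\to\{0,1/K,\ldots,1\}$;
\item[(d)] corrections $c_t\in\{0,\ldots,K\}$ for $t\in\mathcal T=\{o,o+s,o+2s,\ldots\}\cap[1,n]$.
\end{itemize}
It starts from $i_1^-=K$. At time $t$ its state is $i_t=i_t^-$ if $t\notin\mathcal T$. If $t\in\mathcal T$, its state $i_t$ is $s(\lceil i_t^-/s\rceil-c_t)$, truncated to $\{1,\ldots,K\}$. It announces the bound $u_t=h(i_t)$ and moves to
\[
i_{t+1}^-=\min_{j\ge X_t}T_j\big(i_t,q_M(Z_t)\big).
\]
A \emph{lower tracker} is defined in the same way, except that it reads $(-X_t,\mathbf 1-Z_t)$ and announces $u_t=1-h(i_t)$. Let $N_{K,M}$ be the number of possible choices in (b) and (c). A tracker $e$ receives the initial weight
\[
w_1^e=\frac1{2n^5N_{K,M}}\prod_{t\in\mathcal T}2^{-c_t-1}.
\]
There are finitely many trackers, and $\sum_ew_1^e\le1$.

Each tracker bets against forecasts $v$ which violate its bound. With $V=1+\overline\sigma^2$, the stake of an upper or a lower tracker is, respectively,
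\[
b_t^e(v)=-\frac{\min\{(v-u_t^e)_+,\gamma\}}{6V}\qquad\text{or}\qquad b_t^e(v)=\frac{\min\{(u_t^e-v)_+,\gamma\}}{6V}.
\]
The function $v\mapsto\sum_ew_t^eb_t^e(v)$ is continuous, non-negative at $0$ and non-positive at $1$. We define $\hl_t$ as its smallest zero in $[0,1]$. Once $Y_t$ is observed, we update the weights by
\begin{equation}\label{update}
w_{t+1}^e=w_t^e\big\{1+b(Y_t-\hl_t)+b^2(Y_t-\hl_t)^2-Vb^2\big\},\qquad b=b_t^e(\hl_t).
\end{equation}
The weights stay positive because $1+x+x^2\ge3/4$ and $Vb^2\le1/36$. Note that $\hl_t$ depends only on the observations before time $t$.

For the analysis we allow random corrections. Call an upper tracker \emph{valid} if (a)--(c) are deterministic, each $c_t$ is $\F_{t-1}$-measurable, and $u_t\ge\lambda_t$ for all $t\le n$. The first lemma says that $\hl_t$ rarely exceeds a valid bound by much.

\begin{lem}\label{L1}
Assume (A1). For every valid upper tracker $e$ and $D_t=(\hl_t-u_t^e)_+$,
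\[
E\sum_{t=1}^nD_t\min\{D_t,\gamma\}\le12V\,E\log(1/w_1^e).
\]
\end{lem}

The second lemma is the point at which isotonicity takes over the role of contraction.

\begin{lem}\label{L2}
Assume (A1) and (A2). Let $1\le s\le K\le n$, $M=\lceil K/\sqrt s\,\rceil$ and $1/\gamma\in\{1,\ldots,n\}$. There is a valid upper tracker $e$ with these parameters such that
\[
\frac1n\sum_{t=1}^nE(u_t^e-\lambda_t)\le C\,\frac sK,\qquad E\log(1/w_1^e)\le C\Big(KM^d+\frac ns+\log n\Big).
\]
The constant $C$ depends only on $d$ and $C_0$.
\end{lem}

\begin{thm}\label{T1}
Assume (A1) and (A2). Then
\[
R_{n,1}\le Cn^{-1/(2d+5)}\qquad\text{and}\qquad R_{n,2}\le Cn^{-2/(3d+6)},
\]
where $C$ depends only on $d$, $C_0$, $\overline\sigma$ and $\lambda_+-\lambda_-$.
\end{thm}

If the link happens to be contractive, the same forecaster converges faster.

\begin{thm}\label{T2}
Assume (A1) and (A2), and suppose that $f(x',w)-f(x,w)\le\kappa(x'-x)$ for all $x\le x'$, all $w$ and some $\kappa<1$. Then $R_{n,1}\le C(1-\kappa)^{-1}n^{-1/(d+3)}$.
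\end{thm}

The last rate is the one found by \citet{FLN17} for $d+1$ observed continuous regressors. By Theorem~\ref{T3} below, it is lost when contraction is dropped.

Theorem~\ref{T1} also yields an estimator of the link. Suppose that $f$ is Lipschitz in its first argument with a known constant $\Lambda$, which may exceed one. Let $\widehat f_n$ minimise $\sum_{t<n}|\hl_{t+1}-g(\hl_t,I_t)|$ among the isotonic functions $g$ with this property. Comparison with $g=f$ and the triangle inequality give
\[
\sum_{t<n}\big|\widehat f_n(\lambda_t,I_t)-f(\lambda_t,I_t)\big|\le2(1+\Lambda)\sum_{t\le n}|\hl_t-\lambda_t| ,
\]
so $\widehat f_n$ inherits the $L^1$ rate along the design.

The forecaster is explicit, but it sums over a superpolynomial number of trackers. We regard it as a theoretical benchmark and do not know whether \eqref{rates} can be attained in polynomial time.

\section{Applications}\label{S3}

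\subsection{Two models}

In both examples $\lambda_{t+1}=f(\lambda_t,Y_t,U_t)$, where the covariate vector $U_t$ is uniformly distributed on a unit cube and independent of $Y_t$ and the past. To verify (A2), we transform each covariate monotonically so that it has density $2\sin^2(\pi z)$ on $[0,1]$. The square root of this density is Lipschitz on $\R$. The upper bounds remain true if $U_t$ has any density that is bounded above and away from zero.

\begin{exmp}[Poisson autoregression]\label{E1}
Let $Y_t\mid\F_{t-1}\sim\mathrm{Poisson}(\lambda_t)$, with range $[0,\lambda_+]$, $\lambda_+\ge1$, and with $d\ge0$ covariates. Take $X_t=Y_t$ and let $Z_t$ be the transformed covariates. The Poisson family is stochastically increasing and its probabilities are at most $\lambda_+^j/j!$. Hence (A1) and (A2) hold. The case $d=0$ is the isotonic INGARCH(1,1) model.
\end{exmp}

\begin{exmp}[GARCH and duration models]\label{E2}
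Let $Y_t=\lambda_t\eta_t$, where the $\eta_t$ are i.i.d.\ Gamma variables with mean one and shape $\alpha$. Let $0<\lambda_-<\lambda_+$, and let there be $d-1\ge0$ covariates. Squared returns of a Gaussian GARCH model correspond to $\alpha=1/2$, and exponential durations to $\alpha=1$. Take $X_t=0$, and let $Z_t$ consist of $\frac12+\frac1\pi\arctan\log Y_t$ and the transformed covariates. Given $\lambda_t=x$, the first coordinate has density proportional to $(1+u^2)\exp(\alpha u-\alpha e^u/x)$ at the point $z$ with $u=\tan(\pi z-\pi/2)$. Its square root, extended by zero, is bounded and Lipschitz in $z$, uniformly in $x$. Hence (A1) and (A2) hold.
\end{exmp}

\subsection{Optimality}

For either example, let $\mathcal R_{n,p}=\inf\sup R_{n,p}$. The supremum is over all isotonic links with the given range and all initial values. The infimum is over all estimators of $(\lambda_1,\ldots,\lambda_n)$ based on the entire sample $(Y_t,U_t)_{t\le n}$.

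\begin{thm}\label{T3}
There are constants $0<c<C<\infty$ such that the following holds for all large $n$.
\begin{itemize}
\item[(i)] In Examples~\ref{E1} and~\ref{E2} with $d\ge1$,
\[
c\le n^{1/(2d+5)}\,\mathcal R_{n,1}\le C,\qquad c\le n^{2/(3d+6)}\,\mathcal R_{n,2}\le C .
\]
\item[(ii)] In Example~\ref{E1} with $d=0$, we have $(\log n)^{-C}\le n^{1/5}\,\mathcal R_{n,1}\le C$.
\end{itemize}
\end{thm}

For the isotonic GARCH(1,1) model the minimax risks are therefore of exact order $n^{-1/7}$ and $n^{-2/9}$. The theorem also shows that forecasting $\lambda_t$ is, in terms of rates, no harder than estimating it in retrospect. For $d=0$ we have not removed the logarithm, and we have not proved that the squared error bound $n^{-1/3}$ is optimal.

The proof of Theorem~\ref{T1} uses that the unobserved state is totally ordered. Some restriction of this kind is necessary. The next result uses the familiar fact that monotonicity does not constrain the dynamics on an antichain \citep{Sma76}.

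\begin{prop}\label{P1}
In either example, replace the recursion by $\lambda_{t+1}=f(\lambda_t,\lambda_{t-1},\lambda_{t-2})$, with $f$ isotonic and arbitrary initial values. Then the minimax risks are bounded away from zero.
\end{prop}

We leave the case of two unobserved lags open.

\section{Proofs and Auxiliary Results}\label{S4}

The main results are proved in Section~\ref{S41}, using three lemmas from Section~\ref{S42}. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Proofs of the main results}\label{S41}

\begin{proof}[Proof of Lemma~\ref{L1}]
We have $E((Y_t-\hl_t)^2\mid\F_{t-1})\le V$ and $\sum_ew_t^eb_t^e(\hl_t)=0$. By \eqref{update}, the total weight is therefore a supermartingale. Since the realised tracker is one of those in the sum, Jensen's inequality gives $E\log w_{n+1}^e\le0$.

For all real $x$ we have $\log(1+x+x^2)\ge x-x^2$. For $x\ge-1/2$ this follows from $\log(1+x)\ge x-x^2$, and for $x<-1/2$ from $x-x^2<-3/4<\log(3/4)$. Consequently
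\[
\log(1+x+x^2-y)\ge x-x^2-2y\qquad\text{for }0\le y\le1/4 .
\]
The stake $b=b_t^e(\hl_t)$ is $\F_{t-1}$-measurable and satisfies $0\le-b\le D_t/(6V)$. If $b\ne0$, validity gives $\hl_t-\lambda_t\ge D_t$. Hence
\[
E\Big(\log\frac{w_{t+1}^e}{w_t^e}\,\Big|\,\F_{t-1}\Big)\ge|b|D_t-3Vb^2\ge\frac{|b|D_t}2=\frac{D_t\min\{D_t,\gamma\}}{12V}.
\]
Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
\emph{Step 1: rounding.}
The process $(\lambda_t)$ is a Markov chain with transition operator $\cP g(x)=\int g(f(x,w))\,\mu_x(dw)$. Let $\pi$ be the average of the laws of $\lambda_1,\ldots,\lambda_n$, and write $\pi g=\int g\,d\pi$. By telescoping,
\begin{equation}\label{stat}
|\pi\cP g-\pi g|\le1/n\qquad\text{whenever }0\le g\le1 .
\end{equation}
Let $x_1\le\cdots\le x_K=1$ be the $i/K$-quantiles of the average of $\pi$ and the uniform law on $[0,1]$. Put $\iota(x)=\min\{i\colon x_i\ge x\}$. For $m\le K$, let $r_m(x)$ be the smallest of the points $x_m,x_{2m},\ldots$ and $x_K$ which is at least $x$. Every gap left in $[0,1]$ by these points has length and $\pi$-measure at most $2m/K$. The increments of a monotone function over the gaps sum to at most its oscillation. So, for non-decreasing $g\colon[0,1]\to[0,1]$,
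\begin{equation}\label{round}
0\le r_m(x)-x\le2m/K,\qquad\pi(g\circ r_m-g)\le2m/K .
\end{equation}
Define
\[
f_j(x,z)=\begin{cases}f\big(r_{m_j}(x),j,q_M(z)\big),&m_j\le K,\\ 1,&m_j>K,\end{cases}
\qquad\overline f(x,j,z)=\min_{j'\ge j}f_{j'}(x,z).
\]
Then $\overline f$ is isotonic and $f(x,j,z)\le\overline f(x,j,z)\le f_j(x,z)$. Let $\overline\cP g(x)=\int g(\overline f(x,w))\,\mu_x(dw)$. By (A2)(i), $\overline\cP$ maps non-decreasing functions to non-decreasing functions.

Let $g\colon[0,1]\to[0,1]$ be non-decreasing. For fixed $j$ and $z$, \eqref{round} gives
\[
\int\big\{g(f_j(x,z))-g(f(x,j,q_M(z)))\big\}\,\pi(dx)\le2m_j/K ,
\]
which is trivial if $m_j>K$. The integrand is non-negative, so we may bound $p_x$ by $\overline p$ and use (A2)(ii) when integrating over $(j,z)$. The remaining error, from replacing $z$ by $q_M(z)$, is bounded by Lemma~\ref{LA2} with $G=g(f(x,\cdot))$. After Jensen's inequality this yields
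\begin{equation}\label{onestep}
0\le\pi(\overline\cP-\cP)g\le C\Big(\frac1K+\frac{\sqrt{v(g)}}M+\frac1{M^2}\Big),\qquad v(g)=\pi\big(\cP(g^2)-(\cP g)^2\big).
\end{equation}

\emph{Step 2: propagation of errors.}
Fix such a function $g$ and $k\le s$. Put $g_i=\overline\cP^{\,i}g$ and $\delta_i=\pi(\overline\cP-\cP)g_i$. By \eqref{stat},
\begin{equation}\label{tele}
\Big|\pi g_k-\pi g-\sum_{i<k}\delta_i\Big|\le\frac kn .
\end{equation}
In particular $\sum_{i<k}\delta_i\le2$. Since $0\le\cP g_i\le g_{i+1}\le1$, we have $g_{i+1}^2-(\cP g_i)^2\le2(g_{i+1}-\cP g_i)$. Using \eqref{stat} again, we get
\[
v(g_i)\le\pi g_i^2-\pi g_{i+1}^2+2\delta_i+1/n,\qquad\text{and hence}\qquad\sum_{i<k}v(g_i)\le6 .
\]
Now apply \eqref{onestep} to each $g_i$ and use the Cauchy--Schwarz inequality. By \eqref{tele} and the choice of $M$,
\begin{equation}\label{prop}
\pi g_k-\pi g\le C\Big(\frac sK+\frac{\sqrt s}M+\frac s{M^2}\Big)+\frac sn\le C\,\frac sK .
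\end{equation}

For $t\ge1$ define $\zeta_{t,0}=r_s(\lambda_t)$ and $\zeta_{t,k+1}=\overline f(\zeta_{t,k},I_{t+k})$. Then $\zeta_{t,k}\ge\lambda_{t+k}$. The input $I_{t+k}$ is drawn from $\mu_{\lambda_{t+k}}$, which is stochastically smaller than $\mu_{\zeta_{t,k}}$. Therefore
\[
E\big(g(\zeta_{t,k+1})\mid\F_{t+k-1}\big)\le\overline\cP g(\zeta_{t,k})
\]
for every non-decreasing $g$. Iterating this inequality, and using \eqref{stat}, \eqref{round} and \eqref{prop}, we obtain
\begin{equation}\label{key}
\frac1n\sum_{t=1}^nE\big[g(\zeta_{t,k})-g(\lambda_{t+k})\big]\le\pi(g_k\circ r_s)-\pi\cP^kg\le C\,\frac sK,\qquad0\le k\le s .
\end{equation}

\emph{Step 3: the tracker.}
Take $T_j(i,z)=\iota(f_j(x_i,z))$ and $h(i)=\lceil Kx_i\rceil/K$. These satisfy (b) and (c). For an offset $o\le s$ and $t\in\mathcal T$, choose
\[
c_t=\lceil i_t^-/s\rceil-\lceil\iota(\lambda_t)/s\rceil .
\]
Since $f_j(r_1(x),z)=f_j(x,z)$, induction on time shows that $x_{i_t^-}\ge\lambda_t$ throughout. In particular $0\le c_t\le K$. It also shows that for $t\in\mathcal T$ and $0\le k<s$,
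\[
x_{i_{t+k}}=r_1(\zeta_{t,k}),\qquad i^-_{t+k+1}=\iota(\zeta_{t,k+1}).
\]
Thus the tracker is valid and $u_{t+k}\le\zeta_{t,k}+3/K$.

We now average over $o\in\{1,\ldots,s\}$. Each $t\le n$ belongs to $\mathcal T$ for exactly one offset. By \eqref{key} with $g(x)=x$, the average of $\sum_{t\le n}E(u_t-\lambda_t)$ is at most $s+Cns/K\le Cns/K$. Next take $g(x)=\frac s{2K}\lceil\iota(x)/s\rceil$. Then
\[
c_{t+s}=\frac{2K}s\big\{g(\zeta_{t,s})-g(\lambda_{t+s})\big\}\qquad\text{for }t,\,t+s\in\mathcal T .
\]
So \eqref{key} bounds the average of $\sum_{t\in\mathcal T}Ec_t$ by $K+Cn/s$. By Markov's inequality, some offset satisfies both bounds up to a factor $3$. Together with Lemma~\ref{LA1} and $\#\mathcal T\le n/s+1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assumptions (A1) and (A2) are invariant under the reflection $(\lambda_t,Y_t,X_t,Z_t)\mapsto(1-\lambda_t,1-Y_t,-X_t,\mathbf 1-Z_t)$. Hence Lemmas~\ref{L1} and~\ref{L2} have mirror images for lower trackers, and it suffices to bound the positive part of $\hl_t-\lambda_t$. We may also assume that $n$ is large. For a valid upper tracker,
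\begin{equation}\label{split}
(\hl_t-\lambda_t)_+\le(u_t-\lambda_t)+\gamma+\frac{D_t\min\{D_t,\gamma\}}\gamma,\qquad(\hl_t-\lambda_t)_+^2\le2(u_t-\lambda_t)+2D_t^2 .
\end{equation}

For $p=1$ take $s=\lceil n^{2/(2d+5)}\rceil$, $K=\lceil s^{3/2}\rceil$ and $1/\gamma=\lceil s^{1/2}\rceil$. Then $KM^d\le Cs^{d+3/2}\le Cn/s$. The two lemmas bound the risk by $C(s/K+\gamma+1/(s\gamma))\le Cs^{-1/2}$.

For $p=2$ take $s=\lceil n^{2/(3d+6)}\rceil$, $K=s^2$ and $\gamma=1$. Then $KM^d\le Cs^{2+3d/2}\le Cn/s$, and the risk is at most $C/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $K=M=1/\gamma=\lceil n^{1/(d+3)}\rceil$, the tables and the map $h$ of the proof of Lemma~\ref{L2}, and $s=o=n$, $c_n=0$. This tracker is valid, and $\log(1/w_1^e)\le CK^{d+1}$. For $t<n$ it satisfies $u_t\le\zeta_t+3/K$, where $\zeta_1=1$ and $\zeta_{t+1}=\overline f(\zeta_t,I_t)$. By contraction and \eqref{round},
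\[
\zeta_{t+1}-\lambda_{t+1}\le\kappa(\zeta_t-\lambda_t)+2m_{X_t}/K+\big\{f(\lambda_t,X_t,q_M(Z_t))-f(\lambda_t,X_t,Z_t)\big\}.
\]
By (A2)(ii) and Lemma~\ref{LA2}, the last two terms have expectation at most $C/K$. Hence $n^{-1}\sum_tE(u_t-\lambda_t)\le C/((1-\kappa)K)$. The result follows from \eqref{split}, Lemma~\ref{L1} and reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The upper bounds follow from Theorem~\ref{T1}. For the lower bounds, write $W_t=(Y_t,U_t)$, and let $Q_x$ be its law given $\lambda_t=x$. In Example~\ref{E2} we first replace $(\lambda_t,Y_t,U_t)$ by $(-\lambda_t,-Y_t,\mathbf 1-U_t)$, which preserves isotonicity. We work in a fixed compact subinterval of the interior of the range. There, the Hellinger distance between $Q_x$ and $Q_{x'}$ is at most $C|x-x'|$.

We construct a family of isotonic automata. While their output stays constant, they perform a random walk which now and then depends on an unknown bit. The position of the walk is afterwards displayed in $\lambda_t$, in such a way that the bit affects the loss but cannot be read from the data.

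\emph{Step 1: the automata.}
Fix a level $\lambda_0$ and an amplitude $\theta>0$. Fix also an isotonic map which turns $W_t$ into a \emph{symbol} in $\mathcal Z\cup\{\sN,\sJ\}$. Here $\mathcal Z$ is a finite partially ordered set, and $z\prec\sN\prec\sJ$ for $z\in\mathcal Z$. Under $Q_{\lambda_0}$, let $1/s$ be the probability of $\sJ$, and let $\rho$ be the conditional probability of $\sN$ given that the symbol is not $\sJ$. We require
\begin{equation}\label{rare}
1/s\le Q_x(\sJ)\le2/s\qquad\text{for }\lambda_0\le x\le\lambda_0+\theta .
\end{equation}
Further ingredients are positive integers $A,B,\ell$ and $k_*\le r$, and functions $\delta\colon\mathcal Z\to\N$ and $\phi_1,\ldots,\phi_r\colon\mathcal Z\to\N_0$. For distinct $z\preceq z'$ we require
\begin{equation}\label{mono}
\delta(z')<\delta(z),\qquad\text{or}\qquad\delta(z')=\delta(z)\ \text{ and }\ \phi_k(z')>\phi_k(z)\text{ for all }k .
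\end{equation}

The \emph{working states} are the triples $(a,k,y)$ with cell $a\in-\N_0$, stage $k\in\{0,\ldots,r+1\}$ and register $y\in\N_0$, ordered lexicographically. Above all of them lie the \emph{countdown states} $1<2<\cdots<5S$, where $S=\lceil s\rceil$. Given bits $\omega=(\omega_{a,y,z})$ in $\{0,1\}$, a working state $(a,k,y)$ moves to
\[
\begin{array}{ll}
\big(a-\delta(z),\,k+1,\,y+\phi_{k+1}(z)+\omega_{a,y,z}\1(k+1=k_*)\big)&\text{on }z\in\mathcal Z,\text{ if }k<r,\\[3pt]
(a-\delta(z),\,r+1,\,0)&\text{on }z\in\mathcal Z,\text{ if }k\ge r,\\[3pt]
(\min\{0,a+A+\beta\},\,0,\,0)&\text{on }\sN,\\[3pt]
\text{the countdown state }\max\{1,5S+\ell a\}&\text{on }\sJ .
\end{array}
\]
Here $\beta=1$ if $(k,y)\ge(r,B)$ lexicographically, and $\beta=0$ otherwise. A countdown state $\tau$ moves to $5S$ on $\sJ$ and to $\tau-1$ on any other symbol, where $0$ stands for $(0,0,0)$. The initial state is $(0,0,0)$.

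This transition map is isotonic for every $\omega$. It is monotone in the state because $y+\omega_{a,y,z}$ is non-decreasing in $y$, because $a+\beta$ is non-decreasing in $(a,k,y)$, and because symbols other than $\sJ$ send all working states to states at most $(0,0,0)$. It is monotone in the symbol by \eqref{mono} and because $a-\delta(z)<\min\{0,a+A+\beta\}$.

The output $H$ equals $\lambda_0$ on working states. On countdown states put
\[
H(\tau)=\lambda_0+\frac{\theta\tau}{5S}\quad\text{if }p=1,\qquad H(\tau)=\lambda_0+\theta\,\1(\tau>3S)\quad\text{if }p=2 .
\]
Let $\lambda_t^\omega$ be the output at time $t$, and draw $W_t$ from $Q_{\lambda_t^\omega}$.

These processes are limits of processes in our model. The state space is a countable chain, so it has a strictly increasing map $\psi$ into $(0,1)$. The output $H_\epsilon=H+\epsilon\psi$ is strictly increasing. Define $f(x,w)$ as the supremum of $H_\epsilon$ over the successors, under the symbol of $w$, of all states with $H_\epsilon\le x$. If there is no such state, let it be the lower end of the range. This link is isotonic and reproduces the automaton with output $H_\epsilon$. As $\epsilon\to0$ with $n$ fixed, the law of the sample converges in total variation, uniformly in $\omega$. Estimators may be assumed to take values in the range. Hence $\mathcal R_{n,p}$ is at least the Bayes risk for $(\lambda_t^\omega)$ when the bits are independent and fair.

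\emph{Step 2: rounds.}
A \emph{phase} is a maximal stretch of time spent in working states. It starts in $(0,0,0)$, ends with a symbol $\sJ$, and is divided into \emph{rounds} by the symbols $\sN$. A round \emph{consults} the bit $i$ if it reads $z_1,\ldots,z_r,\sN$ with $\sum_k\phi_k(z_k)=B-1$, and $i$ is the index of the bit added at its $k_*$th step. In that case $\beta=\omega_i$. In every other completed round, $\beta$ does not depend on $\omega$. Whether a round is a consultation depends only on its symbols.

Call rounds \emph{free} if they are generated by i.i.d.\ symbols from $Q_{\lambda_0}$ conditioned on not being $\sJ$. A phase is a sequence of free rounds, stopped after an independent geometric number of symbols. The cell after $k$ free rounds satisfies
\begin{equation}\label{walk}
a_k=\min\{0,\,a_{k-1}+\Delta_k+\chi_k\omega_{i_k}\}.
\end{equation}
Here $\chi_k$ indicates that round $k$ is a consultation, $i_k$ is the bit consulted, and the pairs $(\Delta_k,\chi_k)$ are i.i.d. Explicitly,
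\[
\Delta_k=A+\beta^0-\sum_{j=1}^G\delta(z_j),\qquad P(G=j)=\rho(1-\rho)^j\quad(j\ge0),
\]
where $z_1,\ldots,z_G,\sN$ are the symbols of the round and $\beta^0$ is the value of $\beta$ for $\omega\equiv0$. Put $m=\lfloor\rho s\rfloor$ and $\chi=E\chi_1$. We shall verify the following conditions.
\begin{itemize}
\item[(C1)] $E\Delta_1=0$, $\sigma^2:=E\Delta_1^2\ge c$ and $E\Delta_1^4\le C\sigma^4$.
\item[(C2)] $1\le m\chi\le m^{1/4}$.
\item[(C3)] For every bit $i$ there is an interval of length at most $C\sigma$ with the following property. A free round consults $i$ with probability at most $q$ if its starting cell lies in this interval, and with probability zero otherwise.
\end{itemize}
Lemma~\ref{LA3} then provides a constant $c_*>0$ such that the conditions
\begin{equation}\label{cond}
m\ge\frac1{c_*},\qquad\theta\le c_*,\qquad\ell\le\frac{c_*\sqrt s}\sigma,\qquad\frac s{c_*}\le n\le\frac{c_*\rho s}{\chi qm^{3/2}},
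\end{equation}
together with $\ell=1$ if $p=2$, imply
\begin{equation}\label{lower}
\mathcal R_{n,p}\ge c\,\rho\,\theta^p\ell/s .
\end{equation}

\emph{Step 3: proof of (i).}
Let $\lambda_0$ be an interior point of the range, and let $\theta$ be a small constant. Under $Q_{\lambda_0}$, the distribution functions of the $d$ continuous components of $W_t$ turn them into independent uniform variables $V_1,\ldots,V_d$. Let $M=\nu B$ with $\nu\in\N$, and let $s=C_2B$ for a constant $C_2$.

The symbol is $\sJ$ if $V_1>1-1/s$, and $\sN$ if $(1-\rho)(1-1/s)<V_1\le1-1/s$. Cut the rest of the cube into $M^d$ congruent boxes, indexed by $\mathcal Z=\{0,\ldots,M-1\}^d$. If $V_1$ comes from a covariate, \eqref{rare} is trivial. If it comes from the Gamma response, \eqref{rare} holds for small $\theta$, because the Gamma distribution function satisfies $F(y)\le F(uy)\le u^\alpha F(y)$ for $u\ge1$.

With $|z|=z_1+\cdots+z_d$, take
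\[
r=3,\qquad k_*=2,\qquad\phi_k(z)=|z|\bmod B,\qquad\delta(z)=d\nu-\lfloor|z|/B\rfloor .
\]
Then \eqref{mono} holds, $1\le\delta\le d\nu$ and $E\delta\ge d\nu/2$. Let $A=\lceil E\delta\rceil$. The mean
\[
E\Delta_1=A+E\beta^0-\frac{1-\rho}\rho\,E\delta
\]
is continuous in $\rho$, non-negative at $\rho=1/2$ and negative at $\rho=1/5$. We choose $\rho\in[1/5,1/2]$ so that it vanishes. Since $P(\Delta_1=A)\ge\rho$ and $|\Delta_1|\le C\nu(1+G)$, condition (C1) holds with $\sigma\asymp\nu$.

The variable $\phi_k(z)$ is uniform on $\{0,\ldots,B-1\}$, so
\[
\chi=\rho(1-\rho)^3\binom{B+1}2B^{-3}\asymp1/B .
\]
Hence (C2) holds for a suitable $C_2$ and all large $B$.

Consider a round with a given starting cell. To consult the bit $(a,y,z)$, it must start within distance $d\nu$ of $a$. The pair $(a,y)$ then determines the coordinate sum of the first symbol, an event of probability at most $1/M$. The second symbol must equal $z$, and the value of $\phi_3$ at the third symbol is determined. So (C3) holds with $q=M^{-d-1}B^{-1}$. The upper limit for $n$ in \eqref{cond} is therefore of order $B^{3/2}M^{d+1}$.

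For $p=1$ take $\nu=1$, $\ell=\lfloor c_*\sqrt s/\sigma\rfloor$ and $B=\lceil Cn^{2/(2d+5)}\rceil$ with $C$ large. Then \eqref{cond} holds for large $n$, and \eqref{lower} gives $\mathcal R_{n,1}\ge cB^{-1/2}$.

For $p=2$ take $\ell=1$, $\nu=\lfloor c\sqrt B\rfloor$ with $c$ small, and $B=\lceil Cn^{2/(3d+6)}\rceil$ with $C$ large. Again \eqref{cond} holds, and $\mathcal R_{n,2}\ge c/B$.

\emph{Step 4: proof of (ii).}
Let $r$ be a large even integer and $B=2^{r/2}$. Let $y_1$ and $y_2$ be the least integers for which the Poisson$(\log2)$ tail $P(Y\ge y)$ is at most $r^{-2}$ and $r^{-7}/B$, respectively. Then $y_1<y_2\le r$. The symbol is $0$ if $Y_t=0$, is $1$ if $1\le Y_t<y_1$, is $\sN$ if $y_1\le Y_t<y_2$, and is $\sJ$ otherwise. Take $\lambda_0\in[\log2,\log2+1/r]$ and $\theta=1/(4r)$.

Multiplying a Poisson mean by $u\ge1$ multiplies $P(Y\ge y)$ by a factor in $[1,u^y]$. Also, $P(Y\ge y)\ge cy^{-1}P(Y\ge y-1)$. These two facts give \eqref{rare} and
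\[
cr^{-3}\le\rho\le Cr^{-2},\qquad cr^7B\le s\le Cr^8B .
\]
Put $\delta\equiv1$ and $k_*=r/2+1$, and let $\phi_k(z)=\phi_{k+r/2}(z)=2^{k-1}z$ for $k\le r/2$. Then \eqref{mono} holds.

The ratio
\[
\frac{1-\rho}\rho=\frac{\sum_{y<y_1}\lambda_0^y/y!}{\sum_{y_1\le y<y_2}\lambda_0^y/y!}
\]
is at least $cr^2$, and it remains non-increasing in $\lambda_0$ after multiplication by $\lambda_0$. So it falls by at least $cr\ge2$ over the interval allowed for $\lambda_0$. By continuity, we can choose $\lambda_0$ such that $A=(1-\rho)/\rho-E\beta^0$ is an integer. Then $\Delta_1=A+\beta^0-G$ is centred, and (C1) holds with $\sigma\asymp1/\rho$.

Given that the symbol lies in $\mathcal Z=\{0,1\}$, each of its two values has probability $1/2+O(1/r)$. Every word in $\mathcal Z^r$ thus has probability of order $B^{-2}$, and exactly $B$ words satisfy $\sum_k\phi_k(z_k)=B-1$. Hence $\chi\asymp\rho/B$ and $cr\le m\chi\le Cr^4$, which gives (C2). A bit determines both the starting cell and the word of any round that consults it. So (C3) holds with $q=CB^{-2}$.

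The upper limit for $n$ in \eqref{cond} is now at least $B^{5/2}r^{-C}$. Choose the least large even $r$ for which this exceeds $n$, and let $\ell=\lfloor c_*\sqrt s/\sigma\rfloor$. Then \eqref{cond} holds, and \eqref{lower} gives $\mathcal R_{n,1}\ge B^{-1/2}r^{-C}\ge n^{-1/5}(\log n)^{-C}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Fix interior points $v_1<v_2<v_3<v_4$ of the range, and let $\epsilon=(v_4-v_3)/(2n)$. Choose $\lambda_{3j+1}\in\{v_1,v_2\}$ arbitrarily, and put $\lambda_{3j+2}=v_3+j\epsilon$ and $\lambda_{3j+3}=v_4-j\epsilon$.

The triples $(\lambda_t,\lambda_{t-1},\lambda_{t-2})$, $3\le t\le n$, are pairwise incomparable. If two times are congruent modulo $3$, the later triple has one strictly larger and one strictly smaller entry. Otherwise, each triple has an entry at most $v_2$ in a position where the other has an entry at least $v_3$. The sequence is therefore generated by the isotonic link
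\[
f(v)=\max\big(\{\lambda_-\}\cup\{\lambda_{t+1}\colon(\lambda_t,\lambda_{t-1},\lambda_{t-2})\preceq v,\ 3\le t<n\}\big).
\]
Let the values $\lambda_{3j+1}$ be independent and uniform on $\{v_1,v_2\}$. Each of them affects the law of only one observation. Since $Q_{v_1}$ and $Q_{v_2}$ are not mutually singular, each contributes a fixed positive amount to the Bayes risk for the summed loss.
\end{proof}

\subsection{Some auxiliary results}\label{S42}

\begin{lem}\label{LA1}
We have $\log N_{K,M}\le CKM^d$.
\end{lem}

\begin{proof}
Let $m_j\le K$ and $k=\lceil K/m_j\rceil$. A non-decreasing self-map of $\{1,\ldots,K\}$ is determined by its set of values and the set of positions at which they first occur. So the number of such maps with at most $k$ values is bounded by $(eK/k)^{2k}\le(em_j)^{4K/m_j}$. There are $M^d$ maps for each $j$, and $\sum_jm_j^{-1}\log(em_j)<\infty$. Finally, there are $K$ choices for the constant table and at most $4^K$ choices for $h$.
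\end{proof}

\begin{lem}\label{LA2}
Assume (A2)(iii). For every isotonic $G\colon\Z\times[0,1]^d\to[0,1]$ and every $x$,
\[
\int\big\{G(j,q_M(z))-G(j,z)\big\}\,d\mu_x\le C\Big(\frac{\sqrt{\var_{\mu_x}(G)}}M+\frac1{M^2}\Big).
\]
\end{lem}

\begin{proof}
Extend $G$ isotonically to $\Z\times\R^d$ by projecting $z$ onto the cube. Put $\overline G=\int G\,d\mu_x$, $\varphi=\varphi_x$ and $\widetilde\varphi(j,z)=\varphi(j,z-\mathbf 1/M)$. Integrals and norms below refer to counting times Lebesgue measure. Since $q_M(z)\preceq z+\mathbf 1/M$, the left-hand side is at most
\[
C_0\int\big\{G(j,z+\mathbf 1/M)-G(j,z)\big\}\varphi^2=C_0\int(G-\overline G)(\widetilde\varphi^2-\varphi^2).
\]
Write $\widetilde\varphi^2-\varphi^2=2\varphi(\widetilde\varphi-\varphi)+(\widetilde\varphi-\varphi)^2$. The last integral is then at most
\[
2\|(G-\overline G)\varphi\|_2\,\|\widetilde\varphi-\varphi\|_2+\|\widetilde\varphi-\varphi\|_2^2 .
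\]
It remains to use $\|\widetilde\varphi-\varphi\|_2^2\le C_0/M^2$ and $\varphi^2\le C_0p_x$.
\end{proof}

\begin{lem}\label{LA3}
Consider the automata in the proof of Theorem~\ref{T3}, with $\ell=1$ if $p=2$, and assume \eqref{rare} and (C1)--(C3). There are $c_*,c>0$, depending only on the constants in these conditions and in the Hellinger bound, such that \eqref{cond} implies that the Bayes risk is at least $c\rho\theta^p\ell/s$.
\end{lem}

\begin{proof}
In Steps 1 and 2 we fix $\omega$. Put $\Sigma_k=\Delta_1+\cdots+\Delta_k$. From \eqref{walk} and $a_0\le0$,
\begin{equation}\label{sandwich}
a_0-2\max_{j\le k}|\Sigma_j|\le a_k\le a_0+\Sigma_k+\sum_{j\le k}\chi_j .
\end{equation}

\emph{Step 1: few bits are consulted twice.}
Let $\sigma_1=E|\Delta_1|$. By (C1) and H\"older's inequality, $\sigma_1\ge c\sigma$. Since $\Delta_1$ is centred,
\[
E(y-\Delta_1)_+-y_+\ge(\sigma_1/2-|y|)_+\qquad\text{for all }y\in\R .
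\]
For $x\le0$, \eqref{walk} gives $(x-a_k)_+\ge(x-a_{k-1}-\Delta_k)_+-\chi_k$. Sum over $k\le m$ and use \eqref{sandwich}, Doob's inequality and (C2). For any starting cell $a_0$ this gives
\[
\sum_{k<m}E\big(\sigma_1/2-|x-a_k|\big)_+\le E(a_0-a_m)_++m\chi\le C\sigma\sqrt m .
\]
So the expected number of $k<m$ with $|a_k-x|\le\sigma_1/4$ is at most $C\sqrt m$. A bounded number of such windows covers the cells of the interval in (C3). Hence a block of $m$ consecutive rounds consults a given bit with probability at most $Cq\sqrt m$.

In working states, the symbol $\sJ$ has probability $1/s$ and $\sN$ has probability at most $\rho$. Within $n$ steps, the expected number of phases begun is therefore at most $Cn/s$, and that of rounds is at most $Cmn/s$. Cut each phase into blocks of $m$ rounds. The expected number of blocks begun is at most $Cn/s$. It follows that, from the start of any round, a given bit is consulted within the next $n$ steps with probability at most $Cq\sqrt m\,n/s$.

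The expected number of consultations up to time $n$ is at most $Cm\chi n/s$. Call a consultation \emph{repeated} if its bit is consulted at least twice up to time $n$. At least half of the repeated consultations are followed by another one of the same bit. By the strong Markov property and \eqref{cond},
\begin{equation}\label{repeat}
E\,\#\{\text{repeated consultations}\}\le C\,\frac{m\chi n}s\cdot\frac{q\sqrt m\,n}s\le Cc_*\frac{\rho n}s .
\end{equation}

\emph{Step 2: many cycles are good.}
A \emph{cycle} consists of a phase and the subsequent stretch of countdown states. Cycles are i.i.d. Their mean length is at most $Cs$ by \eqref{rare}, since $5S$ consecutive symbols other than $\sJ$ end a countdown.

Consider $3m$ free rounds started from $a_0=0$. By the Berry--Esseen theorem, $P(\Sigma_m\le-20\sigma\sqrt m)\ge c_0>0$ for large $m$. Independently of this event, with probability at least $1-1/50-e^{-1}>1/2$, one of the rounds $m+1,\ldots,2m$ is a consultation and $|\Sigma_k-\Sigma_m|\le10\sigma\sqrt m$ for $m\le k\le3m$. This follows from (C2) and Kolmogorov's inequality. Moreover, if $C_1$ and $m$ are large, each of the following three events has probability at least $1-c_0/12$:
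\begin{itemize}
\item $2\max_{k\le3m}|\Sigma_k|\le C_1\sigma\sqrt m$;
\item $\sum_{k\le3m}\chi_k\le\sigma\sqrt m$;
\item the $3m$ rounds contain at most $C_1s$ symbols.
\end{itemize}
All these events hold together with probability at least $c_0/4$. In that case \eqref{sandwich} gives $-C_1\sigma\sqrt m\le a_k\le-2$ for $m\le k\le3m$. For each such $k$, the conditional probability that the phase is stopped directly after round $k$ is at least $(1-1/s)^{C_1s}/s\geq c/s$. Hence the following event has probability at least $cm/s\ge c\rho$.
\begin{itemize}
\item[(G1)] The phase consists of $k\in[2m,3m]$ complete rounds with at most $C_1s$ symbols, followed directly by $\sJ$ at some time $t_1$. It contains a consultation after round $m$, and $-C_1\sigma\sqrt m\le a_j\le-2$ for $m\le j\le k$.
\end{itemize}
On this event, let $i$ be the last bit consulted in the phase, and put
\[
\tau=5S+\ell a_k,\qquad\tau'=\tau+\ell(1-2\omega_i).
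\]
By \eqref{cond}, both numbers lie in $[4S,5S]$ if $c_*$ is small. The cycle is \emph{good} if it satisfies (G1) and the next two conditions.
\begin{itemize}
\item[(G2)] The next $\sJ$ occurs at a time $t_2$ with $3S<t_2-t_1\le4S$.
\item[(G3)] $\displaystyle\prod_{j=1}^{t_2-t_1}\frac{dQ_{H(\tau'-j+1)}}{dQ_{H(\tau-j+1)}}(W_{t_1+j})\ge\frac12$.
\end{itemize}
Given the phase, (G2) has probability at least $c$ by \eqref{rare}. Let $\mathbb Q$ and $\mathbb Q'$ be the products of $Q_{H(\tau-j+1)}$ and of $Q_{H(\tau'-j+1)}$ over $j\le4S$. For both choices of $H$, the squared differences of the two sequences of means sum to at most $C\theta^2$. Here we use $\ell^2\le Cs$ if $p=1$, and $\ell=1$ if $p=2$. So the total variation distance between $\mathbb Q$ and $\mathbb Q'$ is at most $C\theta$. The event $F$ that (G2) holds and (G3) fails satisfies $\mathbb Q'(F)\le\mathbb Q(F)/2$, whence $\mathbb Q(F)\le C\theta$. For small $c_*$, a cycle is thus good with probability at least $c\rho$.

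By Wald's identity, the expected number of cycles begun by time $n/2$ is at least $cn/s$. Each good one among them has $t_2\le n$, since $n\ge s/c_*$. Let $\Gamma_i$ be the event that $i$ is the last bit consulted in a good cycle with $t_2\le n$, and that $i$ is consulted only once up to time $n$. In view of \eqref{repeat}, for small $c_*$,
\begin{equation}\label{good}
\sum_iP(\Gamma_i)\ge c\rho n/s .
\end{equation}

\emph{Step 3: flipping one bit.}
Now let $\omega$ be random. Write $\omega^i$ for $\omega$ with bit $i$ flipped, and $\mathsf p_\omega$ for the density of the sample. Let $\Omega_i$ be the set of pairs $(\omega,\text{sample})$ with the following properties:
\begin{itemize}
\item Bit $i$ is consulted exactly once up to time $n$, and no later consultation occurs in the same phase.
\item This phase ends at some time $t_1$, and the next $\sJ$ occurs at a time $t_2\le n$.
\item When run on this sample, the automata with bits $\omega$ and $\omega^i$ are both in countdown states throughout $(t_1,t_2]$.
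\end{itemize}
Until $i$ is consulted, the two automata can differ only in their registers. On $\Omega_i$ they leave the phase at the same time, and both are in state $5S$ at time $t_2+1$. From then on they again differ at most in their registers. Consequently $\Omega_i$, $t_1$ and $t_2$ are invariant under $\omega\mapsto\omega^i$, and the two outputs agree outside $(t_1,t_2]$. For a fixed pair $(\omega,\text{sample})$, the windows $(t_1,t_2]$ belonging to different bits lie in different cycles, so they are disjoint.

On $\Gamma_i$, flipping the bit shifts the cell by exactly one for the rest of the phase, because the truncation in \eqref{walk} is inactive by (G1). So the flipped automaton starts its countdown at $\tau'$. Therefore $\Gamma_i\subseteq\Omega_i$, and (G3) says that $\mathsf p_{\omega^i}\ge\mathsf p_\omega/2$ on $\Gamma_i$.

For an arbitrary estimator $(\widetilde\lambda_t)$ put $L_i(\omega)=\sum_{t_1<t\le t_2}|\widetilde\lambda_t-\lambda_t^\omega|^p$. On $\Gamma_i$,
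\[
L_i(\omega)+L_i(\omega^i)\ge\frac12\sum_{t_1<t\le t_2}|\lambda_t^\omega-\lambda_t^{\omega^i}|^p\ge\frac{3\theta^p\ell}{10}.
\]
Indeed, for $p=1$ the outputs differ by $\theta\ell/(5S)$ at more than $3S$ times. For $p=2$ they differ by $\theta$ when the two countdowns equal $3S$ and $3S+1$. The prior is invariant under flips, so
\begin{align*}
\sum_{t=1}^nE|\widetilde\lambda_t-\lambda_t^\omega|^p
&\ge\sum_iE\big[\1_{\Omega_i}L_i(\omega)\big]
=\frac12\sum_iE_\omega\int\1_{\Omega_i}\big\{L_i(\omega)\mathsf p_\omega+L_i(\omega^i)\mathsf p_{\omega^i}\big\}\\
&\ge\frac{3\theta^p\ell}{40}\sum_iP(\Gamma_i).
\end{align*}
Dividing by $n$ and applying \eqref{good} completes the proof.
\end{proof}

\end{document}
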